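\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb,amsfonts}
\DeclareMathOperator{\rk}{rk}

\title{On two Problems about\\ Compressed Reset Words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We prove that every complete synchronizing automaton with $n$ states has a
reset word generated by a straight-line program of size $O(n)$. This order is
optimal; the previous bound was quadratic. We also show that the rank of a
complete automaton with $n$ states and $m$ letters, together with a program
for a word of this rank, can be computed deterministically in time
$O(mn^2\log n)$, whereas Eppstein's algorithm of 1990 takes time
$O(n^3+mn^2)$. Both results extend to strongly connected partial automata,
and the first one to all monoids of zero-one matrices.
\end{abstract}

\section{Size of compressed reset words}
\label{sec_size}

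An \emph{automaton} $\langle Q,\Sigma,\delta\rangle$ consists of a set $Q$ of
$n$ states, an alphabet $\Sigma$ of $m$ letters and a partial map
$\delta:Q\times\Sigma\to Q$. It is \emph{complete} when $\delta$ is total.
We write $q.w$ for the state, if any, to which a word $w$ takes $q$, and
$S.w$ for the set of such states with $q\in S$. The empty word is $\lambda$.
The \emph{rank} of $w$ is $|Q.w|$, and the rank of the automaton is the least
positive rank of a word. Words of rank $1$ are \emph{reset words}, and an
automaton having one is \emph{synchronizing}. For partial automata this is
the notion studied in~\cite{Berl}.

The \v{C}ern\'y conjecture asks for a reset word of length at most $(n-1)^2$
in every complete synchronizing automaton. The best published bound is
cubic~\cite{Shitov}; see~\cite{Survey} for a recent account. Here we measure
a word by the number of products needed to build it. A \emph{straight-line
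program} of \emph{size} $s$ is a list of $s$ words, each of which is
$\lambda$, a letter, or the concatenation of two earlier entries. It
\emph{generates} its last entry. The action of this word on $Q$ can be
computed in time $O(ns)$.

Shortest merging words for all pairs of states can be arranged in a tree, so
the greedy algorithm of~\cite{Ep90} yields a program of size $O(n^2)$ for a
reset word. Kiefer and Ryzhikov~\cite{KR} proved the bound $O(n^2)$ for
products of minimum rank in monoids of zero-one matrices, as a weak form of a
generalized \v{C}ern\'y conjecture. We show that the true order is linear.
Our words may be exponentially long, so we obtain no progress on the
\v{C}ern\'y conjecture itself.

We work in the setting of~\cite{KR}. A \emph{zero-one system} assigns a
$Q\times Q$ matrix to each letter so that the matrix of every word, computed
over the integers, has all entries in $\{0,1\}$. A word and its matrix are
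denoted by the same symbol, and $\rk w$ is the rank over the reals. The system
is \emph{strongly connected} if for all $p,q\in Q$ some word has $w_{pq}=1$.
An automaton gives a zero-one system in which $w_{pq}=1$ means $p.w=q$, and
then $\rk w=|Q.w|$.

Several ingredients of the proof are known. Lowering the rank by passing from
$u$ to $utu$, with $t$ found by linear algebra, goes back to Pin~\cite{Pin};
see also~\cite{AS,BS}. The decomposition of idempotents in
Lemma~\ref{lem_structure} is standard in the theory of codes~\cite{BPR}.
For averaging arguments see~\cite{Steinberg}. Lowering the rank by prepending
a word that avoids a state is an idea of Trahtman~\cite{Trahtman}, developed
by Szyku{\l}a~\cite{Sz18}. What we add is a cheap way to obtain a transitive
permutation group on the current image. With this group, a single word $t$
suffices to halve the rank, and the next such word can be assembled from
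pieces that are already in the program.

We begin with the usual ascending chain argument.

\begin{lemma}
\label{lem_basis}
Let $W$ be a set of words and $\xi$ a nonzero row vector, and let the vectors
$\xi w$, $w\in W^*$, span a space of dimension $d$. This space has a basis
$\xi z_1,\dots,\xi z_d$ in which $z_1=\lambda$ and every other $z_j$ equals
$z_iw$ for some $i<j$ and $w\in W$.
\end{lemma}
\begin{proof}
Start with $z_1=\lambda$, and add a word $z_iw$ to the list whenever
$\xi z_iw$ is outside the current span. When this is no longer possible, the
span contains $\xi$ and is invariant under $W$. \qed
\end{proof}

We call $z_1,\dots,z_d$ a \emph{basic list} for $(\xi,W)$. It takes $d-1$
concatenations and uses at most $d-1$ words of $W$. Basic lists for column
vectors are defined symmetrically.

Until the end of the proof of Theorem~\ref{th_sc}, the system is strongly
connected. Fix a state $o$. Spanning trees directed to and from $o$ give
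words $x_p$ and $y_p$, $p\in Q$, with
\[
 (x_p)_{po}=(y_p)_{op}=1,\qquad x_o=y_o=\lambda .
\]
We call them the \emph{test words}. A program of size $O(n)$ contains them
all.

A word $u$ is \emph{rooted} if $u_{oo}=1$. A word is \emph{$u$-framed} if it
both begins and ends with $u$. We say that $t$ \emph{reduces} $u$ if
\[
 0<\rk(utu)<\rk u .
\]
A rooted word is \emph{settled} if no test word reduces it.

Given a rooted word $u$ and a word $v$ with nonzero matrix, choose $p,q$ with
$v_{pq}=1$ and put
\begin{equation}
\label{eq_star}
 u*v=u\,y_p\,v\,x_q\,u .
\end{equation}
This word is rooted and $u$-framed, and $\rk(u*v)\le\rk v$.

\begin{remark}
\label{rem_min}
If no word reduces a rooted word $u$, then $u$ has the least positive rank.
Indeed, $y_pvx_q$ does not reduce $u$, so
$\rk u=\rk(u*v)\le\rk v$ for every nonzero $v$.
\end{remark}

To \emph{settle} a rooted word $u$, we replace $u$ by $u*(utu)$ as long as
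some test word $t$ reduces it. Each replacement takes six concatenations and
lowers the rank. The resulting word is settled and is framed by the initial
one.

Now let $u$ be settled, of rank $r$. There are finitely many zero-one
matrices, so some positive power of $u$ has an idempotent matrix $e$. Put
$S=\{s\in Q\mid e_{ss}=1\}$. Let $R$ consist of the rows of $e$ indexed by
$S$, and let $C$ consist of the columns indexed by $S$. Denote by $\alpha$ the
sum of the rows of $R$ and by $\beta$ the sum of the columns of $C$. For every
word $t$ put
\[
 \varphi(t)=R\,t\,C .
\]
A vector is \emph{constant} if all its entries are equal.

\begin{lemma}
\label{lem_structure}
With this notation the following hold.
\begin{enumerate}
\item We have $|S|=r$, $o\in S$, $RC=I$ and $CR=e$. If $v$ is $u$-framed,
then $\varphi(v)$ is the $S\times S$ submatrix of $v$, and $v=C\varphi(v)R$.
On $u$-framed words, $\varphi$ preserves products and ranks.
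\item For each $s\in S$ there are words $g_s,h_s$ of the form $utu$, with $t$
a test word, such that $\varphi(g_s)$ and $\varphi(h_s)$ are permutation
matrices taking $o$ to $s$ and $s$ to $o$, respectively.
\item Every $\varphi(t)$ is a zero-one matrix with at most $r$ ones.
\item A word $t$ does not reduce $u$ if and only if $\varphi(t)$ is zero or a
permutation matrix, and this holds if and only if both $\alpha tC$ and
$Rt\beta$ are constant.
\end{enumerate}
\end{lemma}
\begin{proof}
The word $u^2$ is rooted, hence nonzero, and $\lambda$ is a test word.
Therefore $\rk u^2=r$, and all positive powers of $u$ have the same row space
and the same column space. It follows that $\rk e=r$ and $eu=ue=u$.

The rank of an idempotent equals its trace, so $|S|=r$. Clearly $o\in S$.
For distinct $s,s'\in S$ we have $e_{ss'}=(e^2)_{ss'}\ge 2e_{ss'}$, whence
$e_{ss'}=0$. Thus the $S\times S$ submatrix of $e=e^2$ is the identity, that
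is, $RC=I$. The rows of $R$ are therefore a basis of the row space of $e$.
Writing $e=XR$ and comparing the columns indexed by $S$, we get $X=C$.

For any word $t$, the matrix $\varphi(t)$ is the $S\times S$ submatrix of
$ete$, and $ete=C\varphi(t)R$. Moreover,
$\varphi(t)\varphi(t')=\varphi(tet')$. A $u$-framed word $v$ satisfies
$ev=ve=v$, and Claim~1 follows.

These identities also show that the matrices $\varphi(t)$ form a finite monoid
$\Phi$ of zero-one matrices. A nonsingular element of $\Phi$ has finite order,
so its inverse is nonnegative and it is a permutation matrix. This applies to
$\varphi(u)$. Since $\varphi(utu)=\varphi(u)\varphi(t)\varphi(u)$, we have
$\rk(utu)=\rk\varphi(t)$. This gives the first equivalence in Claim~4.

For $s\in S$ choose $p,q$ with $u_{ps}=u_{sq}=1$; they exist because
$\varphi(u)$ is a permutation matrix. Put $g_s=uy_pu$ and $h_s=ux_qu$. Then
$(g_s)_{os}=(h_s)_{so}=1$. As $u$ is settled, both words have rank $r$, and
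Claim~2 follows.

The matrices $\varphi(g_s)$ generate a transitive permutation group
$G\subseteq\Phi$. Hence
\begin{equation}
\label{eq_average}
 \frac1{|G|}\sum_{P\in G}P=\frac1r J ,
\end{equation}
where $J$ is the all-ones matrix. Let $A\in\Phi$ have $N$ ones. The matrix
$AJ/r$ has rank at most $1$ and trace $N/r$, so its $k$-th power has trace
$(N/r)^k$. By~\eqref{eq_average}, this power is an average of elements of
$\Phi$. Thus $(N/r)^k\le r$ for all $k$, which proves Claim~3.

Finally, $\alpha tC$ and $Rt\beta$ list the column sums and the row sums of
$\varphi(t)$. If both are constant, then by Claim~3 these sums are all $0$ or
all $1$, so $\varphi(t)$ is zero or a permutation matrix. The converse is
obvious. \qed
\end{proof}

The group $G$ lets us use one reducing word many times.

\begin{lemma}
\label{lem_half}
Let $t$ reduce a settled word $u$ of rank $r$. Then $O(r)$ concatenations,
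starting from $u$, $t$ and the test words, give a word $v$ with
$0<\rk v\le r/2$.
\end{lemma}
\begin{proof}
Put $f=utu$. If $\rk f\le r/2$, take $v=f$. Assume that $\rk f>r/2$. The
matrix $\varphi(f)$ has at most $r$ ones and is not a permutation matrix, so
it has a zero column or a zero row.

Suppose that column $i$ is zero. For $s\in S$ put $f_s=fh_ig_s$. Then
$\rk f_s>r/2$, and column $s$ of $\varphi(f_s)$ is zero. Start with $v=u$ and
repeat the following step while $\rk v>r/2$. The matrix $\varphi(v)$ has more
than $r/2$ nonzero columns and at most $r$ ones, so some column $j$ contains
exactly one $1$, say in row $s$. Replace $v$ by $f_sv$.

The word $v$ stays $u$-framed. Column $j$ of $\varphi(v)$ becomes zero and
zero columns stay zero, so there are at most $r$ steps. Each step multiplies
two $r\times r$ matrices of rank greater than $r/2$, so the result is never
zero.

If row $i$ of $\varphi(f)$ is zero, put $f_s=h_sg_if$, so that row $s$ of
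$\varphi(f_s)$ is zero. The same argument applies with rows and columns
exchanged and with $vf_s$ in place of $f_sv$. \qed
\end{proof}

Only $O(\log n)$ reducing words are now needed apart from the test words.
Spelling them out would cost $O(n\log n)$ entries. The next proof avoids this
by using letters for one pair of basic lists only.

\begin{theorem}
\label{th_sc}
In every strongly connected zero-one system with $n$ states, some word of the
least positive rank is generated by a program of size $O(n)$. The implied
constant does not depend on the alphabet.
\end{theorem}
\begin{proof}
We construct settled words $u_0,u_1,\dots$ of ranks $r_0,r_1,\dots$ such that
$u_{k+1}$ is $u_k$-framed and $r_{k+1}\le r_k/2$. The objects associated with
$u_k$ are denoted by $e_k,R_k,C_k,\alpha_k,\beta_k,\varphi_k$. Let $W_k$ be
the set of the $r_k$ words $g_s$ given by Lemma~\ref{lem_structure} for $u_k$.

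We obtain $u_0$ by settling $\lambda$. Let $Z_0$ and $Z'_0$ be basic lists for
$(\alpha_0,\Sigma)$ and $(\beta_0,\Sigma)$. Once $u_k$ is constructed for
$k\ge1$, let $Z_k$ and $Z'_k$ be basic lists for $(\alpha_k,W_{k-1})$ and
$(\beta_k,W_{k-1})$.

Since $u_k$ ends with $u_{k-1}$, we have $\alpha_k=\alpha_ke_{k-1}=\gamma
R_{k-1}$, where $\gamma=\alpha_kC_{k-1}$ is nonnegative and nonzero. For
$g\in W_{k-1}^*$, Claim~1 of Lemma~\ref{lem_structure} gives
\[
 \alpha_kg=\gamma\,\varphi_{k-1}(g)\,R_{k-1}.
\]
All these vectors lie in the row space of $R_{k-1}$, so $|Z_k|\le r_{k-1}$.
By~\eqref{eq_average}, their span contains $\gamma JR_{k-1}$, which is a
positive multiple of $\alpha_{k-1}$. Induction on $k$ now yields
\begin{equation}
\label{eq_span}
 \alpha_0w\in\operatorname{span}\{\alpha_kz\mid z\in Z_kZ_{k-1}\cdots Z_0\}
 \quad\text{for all }w\in\Sigma^* .
\end{equation}
Symmetrically, $|Z'_k|\le r_{k-1}$, and every $w\beta_0$ lies in the span of
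the vectors $z\beta_k$ with $z\in Z'_0Z'_1\cdots Z'_k$.

Suppose first that a word $t$ from $Z_k\cdots Z_0$ or from $Z'_0\cdots Z'_k$
reduces $u_k$. We form $t$ by $k$ concatenations, take $v$ from
Lemma~\ref{lem_half}, and settle $u_k*v$. The result is $u_{k+1}$.

Suppose now that none of these words reduces $u_k$. By Claim~4 of
Lemma~\ref{lem_structure} and by~\eqref{eq_span}, the vector $\alpha_0wC_k$ is
constant for every word $w$. In particular, all entries of $\alpha_0C_k$ have
the same value $c$. The entry indexed by $o$ is at least $1$, so $c>0$.
Multiplying by $R_k$ gives $\alpha_0e_k=c\alpha_k$. As $e_k$ is the matrix of
a word, the vector
\[
 \alpha_kwC_k=c^{-1}\alpha_0(e_kw)C_k
\]
is constant for every $w$. Symmetrically, so is $R_kw\beta_k$. By Claim~4
again, no word reduces $u_k$. By Remark~\ref{rem_min}, $u_k$ has the least
positive rank, and we stop.

It remains to count the entries. The test words and the lists $Z_0,Z'_0$ take
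$O(n)$ entries, letters included. The rank never increases during the
construction, so all the settlings together make fewer than $n$ replacements
and take $O(n)$ entries. The rest of the passage from $u_k$ to $u_{k+1}$,
including $W_k$, $Z_{k+1}$ and $Z'_{k+1}$, takes $O(r_k+k)$ entries. Since
$1\le r_k\le n/2^k$, the total is $O(n+\log^2n)=O(n)$. \qed
\end{proof}

If rank zero is allowed, strong connectivity can be dropped. The reduction is
the familiar one through diagonal blocks; compare~\cite{KM,KR}.

\begin{theorem}
\label{th_general}
In every zero-one system with $n$ states, some word of minimum rank, possibly
zero, is generated by a program of size $O(n)$.
\end{theorem}
\begin{proof}
Assume first that the system is strongly connected, and let $u$ be the settled
word of rank $r$ constructed above. We are done unless some word has the zero
matrix. No word reduces $u$, so $\alpha t\beta$, the number of ones in
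$\varphi(t)$, is $0$ or $r$ for every $t$. Add a new coordinate on which each
letter acts as the identity, and take a basic list for the vector $(\alpha,1)$
and the letters. If every word $t$ in this list satisfied
$\alpha t\beta-r=0$, then by linearity all words would, including the one with
the zero matrix. Hence $\varphi(t)=0$ for some $t$ of length at most $n$.
Then $utu=0$, and this word takes $O(n)$ further entries.

In general, order the strongly connected components so that all matrices are
block triangular. Let $\rho_1,\dots,\rho_l$ be the minimum ranks in the
diagonal blocks, attained by words $v_1,\dots,v_l$ as above, and put
$\rho=\rho_1+\dots+\rho_l$. Every word has rank at least $\rho$. The $i$-th
diagonal block of $v=v_1\cdots v_l$ has rank at most $\rho_i$. Thus $v$ has at
most $\rho$ nonzero eigenvalues, counted with multiplicity, and
$\rk v^n\le\rho$. The programs for the $v_i$ have total size $O(n)$, and
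$O(n)$ more concatenations give $v^n$. \qed
\end{proof}

Applying the two theorems to automata, we obtain our first main result.

\begin{corollary}
\label{cor_linear}
Every synchronizing automaton with $n$ states that is complete or strongly
connected has a reset word generated by a program of size $O(n)$.
\end{corollary}

Strong connectivity cannot be weakened to reachability here, unless
$\mathrm{NP}=\mathrm{PSPACE}$. Programs of polynomial size would put the
synchronization problem for reachable partial automata in $\mathrm{NP}$,
whereas Berlinkov~\cite{Berl} proved it $\mathrm{PSPACE}$-complete.

The bound is optimal, and for two letters it is optimal up to a logarithmic
factor.

\begin{proposition}
\label{prop_lower}
For every $n\ge3$ there is a complete synchronizing automaton with $n$ states
whose reset words require programs of size at least $n-1$. There is also a
binary one requiring size $\Omega(n/\log n)$.
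\end{proposition}
\begin{proof}
On the residues modulo $n$, let the letter $a_i$ take $i$ to $i+1$ and fix the
other states. The word $a_1\cdots a_{n-1}$ is a reset word. A word without
$a_i$ fixes $i$, so every reset word contains at least $n-1$ distinct letters.

For $w\in\{a,b\}^{n-1}$, consider the minimal automaton of the language of
words containing $w$ as a factor. It has $n$ states, one of which is a sink,
and its reset words are exactly the words of this language. There are at most
$(s^2+3)^s$ programs of size $s$, and smaller programs can be padded to this
size. A factor of length $n-1$ of the generated word crosses the junction of
one of the concatenations in the program, so there are at most $sn$ such
factors. If size $s$ suffices for all $w$, then $2^{n-1}\le sn(s^2+3)^s$, and
hence $s=\Omega(n/\log n)$. \qed
\end{proof}

\section{Computation of ranks and reset words}
\label{sec_algorithm}

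We return to automata and measure time on a random access machine with
registers of logarithmic size. A search in the graph of pairs of states
decides in time $O(mn^2)$ whether a complete automaton is synchronizing.
Eppstein's algorithm~\cite{Ep90} finds a reset word in time $O(n^3+mn^2)$.
The same bound is obtained in~\cite{KR} for finding a product of minimum rank,
and it is the best bound we know of for computing the rank combinatorially.
For strongly connected partial automata, a cubic algorithm is given
in~\cite{BFRS}.

If an unverified answer is acceptable, one may concatenate the merging words
of $O(n^2\log n)$ random pairs. In a complete synchronizing automaton this
gives a reset word with high probability. However, direct evaluation of such a
word takes at least cubic time, and without evaluation it does not reveal the
rank. We show that the construction of Section~\ref{sec_size} can be carried
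out deterministically within a logarithmic factor of the time of the pair
test.

Assume for now that the automaton is strongly connected, possibly partial. We
represent undefined transitions by an extra absorbing symbol $\bot$. With each
entry of the program we store its action on $Q\cup\{\bot\}$ as an array. A
concatenation, the computation of a rank, and the choice of $p,q$
in~\eqref{eq_star} then take time $O(n)$ each. All the test words are computed
in time $O(mn+n^2)$.

Checking all the test words afresh after each replacement would take cubic
time. Instead we use the fact that every new word is framed by the previous
one.

\begin{lemma}
\label{lem_table}
Let a rooted word $u$, initially $\lambda$, be repeatedly replaced by a rooted
$u$-framed word of smaller rank, given by its action. In total time $O(n^2)$
one can report, for each successive $u$, either a test word that reduces $u$
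or that $u$ is settled.
\end{lemma}
\begin{proof}
The action of $u$ partitions $Q\cup\{\bot\}$ into the block of elements taken
to $\bot$ and $\rk u$ further blocks, which we call proper. For each test word
$t$ and each block $K$ we maintain
\[
 c(t,K)=|\{s\in Q.u\mid s.t\in K\}| .
\]
For each $t$ we also maintain the number of proper blocks with $c(t,K)>0$.
This number equals $\rk(utu)$, so a reducing test word, if there is one, is
found in time $O(n)$. The initialization takes time $O(n^2)$.

Let $u$ be replaced by $u'$, with $\rk u-\rk u'=d\ge1$. Since $u'$ ends with
$u$, the set $Q.u'$ arises from $Q.u$ by deleting $d$ states. Since $u'$
begins with $u$, its partition arises from that of $u$ by $d$ unions of two
blocks. These deletions and unions are read off the two arrays in time $O(n)$.

For each test word, a deletion decreases one counter and a union adds two
counters together. A union also requires relabelling at most $n+1$ elements.
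Thus the update takes time $O(nd)$. The values of $d$ sum to less than $n$.
\qed
\end{proof}

We do not compute basic lists. They serve only to show that a search in the
graph of pairs returns a short word.

\begin{lemma}
\label{lem_witness}
Given the action of a settled word $u$, in time $O(mn^2)$ one can either find
a word of length less than $n$ that reduces $u$, or establish that $\rk u$ is
the rank of the automaton.
\end{lemma}
\begin{proof}
A word $t$ reduces $u$ exactly when there are distinct $s,s'\in Q.u$ such that
\[
 s.tu\ne\bot\quad\text{and}\quad s'.tu\in\{s.tu,\bot\}.
\]
Run a breadth-first search on ordered pairs of elements of $Q\cup\{\bot\}$,
with one edge for each letter, starting from all pairs of distinct states of
$Q.u$. Stop at a pair $(p,q)$ with $p.u\ne\bot$ and $q.u\in\{p.u,\bot\}$. In
time $O(mn^2)$ this finds a shortest reducing word or shows that none exists.
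In the latter case Remark~\ref{rem_min} applies.

Suppose that some word $t$ reduces $u$. By Claim~4 of
Lemma~\ref{lem_structure}, one of the vectors $\alpha tC$ and $Rt\beta$ is not
constant. By linearity, the same holds for a word in a basic list for
$(\alpha,\Sigma)$ or for $(\beta,\Sigma)$. That word reduces $u$ and has
length less than $n$. Hence the word found by the search is also shorter
than $n$. \qed
\end{proof}

We can now prove the second main result.

\begin{theorem}
\label{th_algorithm}
Let an automaton with $n\ge2$ states and $m$ letters be complete or strongly
connected. Its rank, and a program of size $O(n\log n)$ generating a word of
this rank, can be computed deterministically in time $O(mn^2\log n)$. In
particular, if the automaton is synchronizing, a compressed reset word is
found within this time.
\end{theorem}
\begin{proof}
For a strongly connected automaton, start with $u=\lambda$ and repeat the
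following steps.
\begin{enumerate}
\item Settle $u$, using Lemma~\ref{lem_table} to find reducing test words.
\item Apply Lemma~\ref{lem_witness}. If no word reduces $u$, output $u$ and
its rank, and stop. Otherwise add the reducing word $t$ to the program letter
by letter.
\item Compute $v$ as in Lemma~\ref{lem_half} and replace $u$ by $u*v$.
\end{enumerate}
The output is correct by Lemma~\ref{lem_witness}. Every replacement in
Steps~1 and~3 is of the kind allowed in Lemma~\ref{lem_table}. Hence the
maintenance of the counters and all executions of Step~1 take time $O(n^2)$.

If $u$ has rank $r$, then Step~3 makes $O(r)$ concatenations. Each choice
required in the proof of Lemma~\ref{lem_half} is made by scanning an array, so
this step takes time $O(nr)$. The set $S$ used there is simply $Q.u$, since a
settled word permutes its image. Step~3 at least halves the rank, so its total
time is $O(n^2)$, and Step~2 is executed at most $1+\log_2n$ times. Each
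execution of Step~2 takes time $O(mn^2)$ and adds $O(n)$ entries. The other
steps add $O(n)$ entries altogether.

Now let the automaton be complete. Let $Q_1,\dots,Q_l$ be its strongly
connected components that no transition leaves, and let $T$ be their union.
A spanning forest directed towards $T$ gives words $d_p$ with $p.d_p\in T$ for
all $p\in Q$. They take $O(n)$ entries and time $O(mn+n^2)$. Start with
$v_0=\lambda$, and append $d_p$ to $v_0$ as long as $Q.v_0$ contains a state
$p\notin T$. Each step decreases $|Q.v_0\setminus T|$, so after at most $n$
steps we have $Q.v_0\subseteq T$.

Run the above algorithm on each $Q_i$ separately, obtaining its rank $\rho_i$
and a word $v_i$; for a one-state component take $v_i=\lambda$. The components
are disjoint and closed, so every word has rank at least
$\rho_1+\dots+\rho_l$, and the word $v_0v_1\cdots v_l$ attains this rank.
Summing the time and size bounds over the components completes the proof.
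\qed
\end{proof}

Two questions remain open. First, a replacement made during settling
multiplies the length of the word by at least a constant factor, while it may
lower the rank by only one. We do not know whether a reset word can always be
chosen to have both polynomial length and a program of linear size. Second,
apart from reading the input and the $O(\log n)$ executions of Step~2, our
algorithm takes time $O(n^2)$. It would be interesting to remove the
logarithmic factor, and more so to decide whether the pair test itself can be
beaten, a problem posed in~\cite{Survey} that we leave untouched.

\end{document}
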